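# The group scheme of numerically trivial automorphisms of an Enriques surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite group schemes of numerically trivial automorphisms of Enriques surfaces. The main step is to determine the identity component of the automorphism scheme of every Enriques surface in characteristic 2. It is trivial, $\mu_2$, $\alpha_2$, $\alpha_4$, or one of two non-commutative group schemes, of orders 8 and 64. We also show that a supersingular Enriques surface has a numerically trivial involution only if it is of type $\tilde D_8$.

## 1. Introduction

Let $S$ be an Enriques surface over an algebraically closed field $k$. Let $\mathbf{Aut}_{nt}(S)$ be the kernel of the action of the automorphism group scheme of $S$ on $\operatorname{Num}(S)$. It is finite [DM, §2], and
$$\mathbf{Aut}_{nt}(S)=\mathbf{Aut}^0(S)\rtimes \operatorname{Aut}_{nt}(S),$$
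where $\operatorname{Aut}_{nt}(S)$ is the usual group of numerically trivial automorphisms.

In characteristic 2, $S$ is classical, ordinary or supersingular. We say that $S$ is *of type* $\tilde E_6,\tilde E_7,\tilde E_8$ or $\tilde D_8$ if it has a half-fibre $F$ of type $\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$ or $\mathrm I_4^*$ respectively, and a $(-2)$-curve $N$ with $N\cdot F=1$.

### Previous results

Mukai and Namikawa [MN, Mu] determined $\operatorname{Aut}_{nt}(S)$ over $\mathbb C$. Dolgachev and Martin [DM] bounded it in all characteristics, and refined the classical case in [DM2]. For supersingular $S$ they proved that $|\operatorname{Aut}_{nt}(S)|\le2$ outside five types of exceptions. Building on this and on Katsura–Kondō–Martin [KKM], Katsura and Schütt [KS, Cor. 1.5] gave the following list of groups:

- characteristic $\ne2$: $1,\ \mathbb Z/2,\ \mathbb Z/4$;
- ordinary: $1,\ \mathbb Z/2$;
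- classical: $1,\ \mathbb Z/2,\ (\mathbb Z/2)^2$;
- supersingular: $1,\ \mathbb Z/2,\ \mathbb Z/3,\ \mathbb Z/5,\ \mathbb Z/7,\ \mathbb Z/11,\ Q_8$.

The component $\mathbf{Aut}^0(S)$ is non-trivial exactly when $\operatorname{char}k=2$ and $S$ is supersingular, or classical of type $\tilde E_6,\tilde E_7$ or $\tilde E_8$. The classical case is due to Ekedahl and Shepherd-Barron [ES]; see also [CDL, §1.4]. For a generic supersingular surface it is $\mu_2$, by Martin [Ma, Cor. 1.2]; related calculations appear in [EHS, §7]. An extension to elliptic Enriques surfaces is announced in [Ma], but I know of no published version.

### New results

Let $U_8=\operatorname{Spec}k[\gamma]/(\gamma^8)$, with group law $\gamma+\gamma'+\gamma^4\gamma'^2$. Let $U_{64}$ be the group scheme of order 64 formed by the substitutions
$$s\mapsto s+\beta^8,\qquad x\mapsto x+\beta^4s+\beta,\qquad y\mapsto y+\beta^4(x^2+s^3)+\beta^{16}x+\beta^{20}s+\gamma,$$
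with $\beta^{32}=0$ and $\gamma^2=\beta+\beta^{12}$, of the surface
$$y^2=sx^4+x+s^7.\tag{1}$$
The parameter $\beta$ composes as $\beta+\beta'+\beta^4\beta'^8$. Thus neither group scheme is commutative.

**Theorem A.** *Let $\operatorname{char}k=2$. Whenever $\mathbf{Aut}^0(S)$ is non-trivial, it is given by the following table.*

| $S$ | $\mathbf{Aut}^0(S)$ |
|---|---|
| classical of type $\tilde E_6$ | $\mu_2$ |
| classical of type $\tilde E_7$ | $\alpha_2$ |
| classical of type $\tilde E_8$ | $U_8$ |
| supersingular, with an elliptic fibration whose generic fibre is ordinary | $\mu_2$ |
| supersingular of type $\tilde E_7$ | $\alpha_4$ |
| supersingular of type $\tilde E_8$ | $U_{64}$ |
| any other supersingular surface | $\alpha_2$ |

**Theorem B.** *A supersingular Enriques surface has a numerically trivial involution if and only if it is of type $\tilde D_8$, in which case $\operatorname{Aut}_{nt}(S)=Q_8$. Hence, for supersingular $S$, the group $\operatorname{Aut}_{nt}(S)$ is trivial outside the five exceptions listed in (F5) below.*

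This improves the bound in part (4) of the main theorem of [DM] from 2 to 1. It also corrects [KS, Cor. 1.5(iv)], where $\mathbb Z/2$ is listed as occurring.

**Theorem C.** *In characteristic 2, the group schemes $\mathbf{Aut}_{nt}(S)$ are exactly the following.*

- *Ordinary:* $1,\ \mathbb Z/2$.
- *Classical:* $1,\ \mathbb Z/2,\ (\mathbb Z/2)^2,\ \mu_2,\ \alpha_2,\ \alpha_2\times\mathbb Z/2,\ U_8$.
- *Supersingular:* $\mu_2,\ \alpha_2,\ \alpha_4,\ \alpha_2\rtimes\mu_3,\ \alpha_2\rtimes\mu_5,\ \alpha_2\times Q_8,\ \alpha_4\rtimes\mu_7,\ U_{64}\rtimes\mu_{11}$.

*Here $\mu_3,\mu_5,\mu_7$ act by scalars, and $\mu_{11}$ acts on (1) with weights $(2,3,7)$. In particular, the order of $\mathbf{Aut}_{nt}(S)$ is at most 704, with equality only for the surface (1).*

In other characteristics $\mathbf{Aut}_{nt}(S)$ is reduced, so the classification is now complete in every characteristic.

## 2. Preliminaries

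From now on $\operatorname{char}k=2$, and "fibration" means genus one fibration. A fibration is *extremal* if $\sum(m_P-1)=8$, where $m_P$ is the number of components of the fibre over $P$. We write $L(Z)=H^0(\mathcal O_S(Z))\subset k(S)$. We use the following known results.

**(F1)** [CDL; KKM, §2] On a classical surface, a fibration has two half-fibres $F,F'$, and $K_S\sim F'-F$. On a supersingular surface, a fibration $f$ has one half-fibre, and the torsion of $R^1f_*\mathcal O_S$ has length one and lies under it. In both cases half-fibres are smooth or additive, and $h^0(F)=1$.

The Jacobian is a rational surface with the same fibre types. A quasi-elliptic fibration is extremal, and its curve of cusps is a $(-2)$-curve $C$ with $C\cdot F=1$. If $Z$ is nef and big, then $h^1(Z)=0$ and $h^0(Z)=1+Z^2/2$.

**(F2)** [La] An extremal rational elliptic surface with $j=0$ has singular fibres $\mathrm{II}^*$, or $\mathrm{IV}^*+\mathrm{IV}$. An extremal one with a fibre $\mathrm{IV}^*$ also has a fibre $\mathrm I_3$ or $\mathrm{IV}$.

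**(F3)** [DM, Thm. 6.1, Lemma 3.5; MMV] Call half-fibres $F_1,F_2$ with $F_1\cdot F_2=1$ a *pair*. They have no common component. Unless $S$ is of type $\tilde E_8$, every half-fibre belongs to a pair.

**(F4)** [KKM, Thms. 1.3, 1.4 and §4; KS, Thm. 1.3] A supersingular surface all of whose fibrations are extremal is of type $\tilde E_8$, $\tilde E_7$, $\tilde D_8$, $\tilde E_6+\tilde A_2$ (a special case of type $\tilde E_6$), or VII. Type VII has a fibration with two fibres $\mathrm I_5$.

For classical surfaces, $\operatorname{Aut}_{nt}(S)$ is trivial in type $\tilde E_8$ and is $\mathbb Z/2$ in type $\tilde D_8$. In type $\tilde E_7$ it is $1$ or $\mathbb Z/2$, and both occur.

**(F5)** [DM, §7; KS, Thms. 1.3, 1.4] The supersingular surfaces with $|\operatorname{Aut}_{nt}(S)|>2$ are:

- the quasi-elliptic surfaces $y^2=tx^4+\alpha t^5x^2+t^7x+t^3$, with group $\mathbb Z/3$;
- the surface of type $\tilde E_6+\tilde A_2$, with group $\mathbb Z/5$;
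- one surface of type $\tilde E_7$, with group $\mathbb Z/7$ (the others of this type have trivial group);
- the surface of type $\tilde E_8$, with group $\mathbb Z/11$;
- all surfaces of type $\tilde D_8$, with group $Q_8$.

Each of these families has dimension at most one.

**(F6)** [DM, Thm. 7.1, Lemma 5.5] Let $S$ be supersingular, not of type $\tilde E_7,\tilde E_8,\tilde D_8$, and let $g$ be a numerically trivial involution. Then $g$ is the covering involution of $|2F_1+2F_2|$ for some pair. Moreover, eight $(-2)$-curves lie in fibres of both $|2F_1|$ and $|2F_2|$.

**(F7)** [ES, Thms. A–C and §2; CDL, §1.4] Always $h^0(T_S)\le1$. The types $\tilde E_6,\tilde E_7,\tilde E_8$ occur among both classical and supersingular surfaces. In types $\tilde E_7,\tilde E_8$ every fibration is quasi-elliptic.

In type $\tilde E_6$, let $\Delta$ be the divisor supported on $F$ with multiplicity 2 on the central curve and 1 on the other six. There is an exact sequence
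$$0\to\mathcal O_S(K_S+2\Delta)\to T_S\to I_W(-2\Delta)\to0,$$
where $W$ has length 4.

### The identity component

Put $G=\mathbf{Aut}^0(S)$. Suppose $G\neq 1$, and let $D$ span its Lie algebra. Then $\mathcal O(G)\cong k[\epsilon]/(\epsilon^{2^n})$. The successive quotients of the Frobenius filtration of $G$ embed in Frobenius twists of the first Frobenius kernel. This gives two cases.

- If $D^2=0$, then $G$ is an iterated extension of copies of $\alpha_2$. It has no non-trivial characters.
- If $D^2\ne0$, then $G$ is connected and linearly reductive, so $G\cong\mu_{2^n}$. The zero scheme of $D$ is the fixed scheme of $\mu_2$. It is smooth and $G$-stable, so its isolated points are fixed by $G$.

An effective divisor $Z$ with $H^0(\mathcal O_Z(Z))=0$ is a reduced isolated point of the Hilbert scheme, hence is $G$-stable. This applies to $(-2)$-curves, and to half-fibres of classical surfaces.

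By Blanchard's lemma [Br, Thm. 7.2.1], $G$ acts on the base of every fibration. If it fixes three $k$-points of a $\mathbb P^1$, it acts trivially on that line. On a supersingular surface the double fibre $2F$ is $G$-stable, because the point under it is cut out by the first Fitting ideal of $R^1f_*\mathcal O_S$.

## 3. Supersingular surfaces and their vector field

In §§3–5, $S$ is supersingular. Fix non-zero elements $\theta\in H^1(\mathcal O_S)$ and $\omega\in H^0(\Omega^2_S)$. Frobenius kills $\theta$, so a Čech representative satisfies $\theta_{ij}^2=h_i-h_j$ with $h_i$ regular. The forms $dh_i$ glue to a 1-form $\eta$. Normalize $D$ by $\iota_D\omega=\eta$.

The next lemma makes explicit the fact, known from [ES, §2], that $D$ is tangent to every fibration.

**Lemma 1.** *Every fibration $|2F|$ has a base coordinate $s\in L(2F)$ with $ds=\eta\neq 0$. In particular $Ds=0$. Its generic fibre is an ordinary elliptic curve if and only if $D^2\ne0$.*

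*Proof.* Riemann–Roch gives $H^1(\mathcal O(F))=0$. So $\theta_{ij}=u_i-u_j$ with local sections $u_i$ of $\mathcal O(F)$, and $s=u_i^2-h_i$ lies in $L(2F)$. If $s$ were constant, the $u_i$ would be regular and $\theta$ would vanish. Since $L(F)=k$, the function $s$ is not a square. Hence $0\ne ds=\eta$.

By adjunction, $D$ is dual to a generator of the dualizing sheaf of the generic fibre. It is therefore a non-zero invariant vector field on the smooth locus of the geometric generic fibre, which is an elliptic curve or $\mathbb G_a$. The last assertion follows. ∎

**Lemma 2.** *Suppose $D^2\ne0$. Then $D$ has exactly 12 zeros, all fixed by $G$. Every singular simple fibre is of some type $\mathrm I_n$ and contains exactly $n$ zeros. A reducible half-fibre is of type $\mathrm{III}$ or $\mathrm{IV}$ and contains at most four zeros. In type $\mathrm{IV}$ the triple point is a zero.*

*Proof.* Along a curve of zeros we could linearize $D$ as a constant multiple of $u\partial_u$, in formal coordinates $u,v$. Then $\eta=(\text{unit})\cdot u\,dv$ would not be closed. So the zero scheme consists of $c_2(S)=12$ reduced points.

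Off the half-fibre, these are the critical points of $s$. They are non-degenerate, so they are nodes of the fibres.

The field $D$ restricts to a non-zero vector field on each $(-2)$-curve, which thus contains at most two zeros. A transversal intersection point of two $(-2)$-curves is a zero. This excludes the starred Kodaira types and gives the stated bounds. ∎

Let $(F_1,F_2)$ be a pair, with fibrations $f_1,f_2$ and coordinates $s,t$ as in Lemma 1. Since $d(s+t)=0$, there is $x\in L(F_1+F_2)$ with
$$x^2=s+t.$$
The map $(s,t)$ has degree 4, so $[k(S):k(s,x)]=2$. This extension is separable if and only if $Dx\ne0$. An elliptic curve has no purely inseparable map to $\mathbb P^1$. Therefore
$$Dx=0\ \Longrightarrow\ f_1\text{ and }f_2\text{ are quasi-elliptic}.\tag{2}$$

**Lemma 3.** *For $m,n\ge1$, the space $k(s,x)\cap L(mF_1+nF_2)$ consists of the functions $P+xQ$, where $P,Q\in k[s,t]$ have bidegrees at most $(\frac m2,\frac n2)$ and $(\frac{m-1}2,\frac{n-1}2)$ respectively.*

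*Proof.* Let $P,Q\in k(s,t)$. Then $P+xQ\in L(mF_1+nF_2)$ if and only if $P^2+(s+t)Q^2$ is a polynomial of bidegree at most $(m,n)$. Both partial derivatives of this expression equal $Q^2$. This gives the condition on $Q$, and then the one on $P$. ∎

In particular $L(2F_1+2F_2)=\langle1,s,t,st,x\rangle$. Let $g$ be the universal point of $G$, defined over $\Lambda=\mathcal O(G)$. It acts on $s$ and on $t$ by affine maps, and
$$g^*x=\nu x+M,\qquad M=m_0+m_1s+m_2t+m_3st,\tag{3}$$
where $\nu$ is a character of $G$ and $m_i\in\Lambda$. Squaring (3) and comparing coefficients gives
$$g^*s=\nu^2s+p,\qquad g^*t=\nu^2t+q,\qquad m_0^2=p+q,\qquad m_1^2=m_2^2=m_3^2=0,\tag{4}$$
for some $p,q\in\Lambda$.

## 4. Proof of Theorem B

**Lemma 4.** *Let $g$ be a numerically trivial involution acting trivially on the base of a fibration $f$.*

1. *If $f$ is elliptic and $g$ is not a translation, then $f$ is extremal, and the component groups of its simple fibres are killed by 2. This holds on any Enriques surface.*
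2. *If $f$ is quasi-elliptic and $S$ is supersingular, then $S$ is of type $\tilde D_8$.*

*Proof.* Over the strict henselization at a simple fibre, $f$ has a section and can be identified with its Jacobian.

(1) The involution has the form $P\mapsto c-P$. It acts by $-1$ on the degree zero divisor classes of the generic fibre. These are therefore torsion, and $f$ is extremal. On the component group of a simple fibre, $P\mapsto c-P$ is the identity, so that group is killed by 2.

(2) An involution of the affine line is a translation. So $g$ is translation by a non-zero torsion section $\sigma$ of the Jacobian. This section meets the identity component over every simple fibre of $f$. The height formula [It] reads
$$0=2+2\,\sigma\cdot O-\operatorname{contr}_F(\sigma),$$
where the last term comes from the unique double fibre. For the reducible quasi-elliptic types $\mathrm{III},\mathrm I_0^*,\mathrm I_2^*,\mathrm I_4^*,\mathrm{III}^*,\mathrm{II}^*$, this term is at most $\frac12,1,\frac32,2,\frac32,0$ respectively. Hence $F$ is of type $\mathrm I_4^*$. The curve of cusps meets it once. ∎

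By (F5), it suffices to derive a contradiction from a numerically trivial involution $g$ on a surface not of type $\tilde E_7,\tilde E_8,\tilde D_8$. Take the pair given by (F6), and let $\Gamma$ be the configuration of eight curves. The involution fixes $s,t,x$. By Lemma 4(2), both $f_i$ are elliptic. Their generic fibres have rational quotients by $g$, so Lemma 4(1) applies to both.

**Case $D^2\ne0$.** By Lemmas 2 and 4, the singular simple fibres of $f_1$ are of type $\mathrm I_1$ or $\mathrm I_2$. Extremality requires either at least seven fibres $\mathrm I_2$, or six of them and a half-fibre $\mathrm{IV}$. Either way $D$ has more than 12 zeros, a contradiction.

**Case $D^2=0$.** By Lemma 1, all elliptic fibrations of $S$ have $j=0$. Neither $f_i$ has fibres $\mathrm{IV}^*+\mathrm{IV}$, since one of these would be simple, with component group $\mathbb Z/3$. By (F2), $f_i$ has a single reducible fibre, of type $\mathrm{II}^*$. Write its Kodaira cycle as
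$$T_i=n_iC_i+Z_i,$$
where $Z_i$ is supported on $\Gamma$ and $C_i$ is the ninth component. We have $T_i\sim F_i$ or $2F_i$, and $C_1\ne C_2$. Intersecting with the other half-fibre gives $n_i\le2$.

Suppose $n_1=2$. Then $\Gamma$ is $E_7+A_1$ or $D_8$, and $n_2=2$. In the first case $C_1$ meets components of multiplicities 3 and 1 in $Z_2$. In the second it meets a component of multiplicity 3 or 4. Thus $T_1\cdot T_2=2C_1\cdot T_2\ge6$, whereas $T_1\cdot T_2\le4$.

So $n_1=n_2=1$ and $\Gamma=E_8$. Then $Z_1=Z_2=Z$ is the fundamental cycle, and
$$C_1\cdot C_2=T_1\cdot T_2-2\in\{0,2\}.$$
If $C_1\cdot C_2=0$, the ten curves form an $\mathrm I_4^*$ together with a curve meeting it once. Then $S$ is of type $\tilde D_8$, which was excluded.

If $C_1\cdot C_2=2$, then $C_1+C_2\sim2(F_1+F_2-Z)$ is a simple fibre of a third fibration. Another of its fibres contains the $E_7\subset\Gamma$ disjoint from $C_1+C_2$. This fibration is therefore extremal, and by (F2) it is quasi-elliptic. The involution $g$ fixes the two points of the base under $C_1+C_2$ and under the double fibre. In characteristic 2 it then acts trivially on the base. Lemma 4(2) gives a contradiction. ∎

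## 5. The identity component for supersingular surfaces

**Proposition 5.** *If $D^2\ne0$, then $G=\mu_2$.*

*Proof.* Suppose $G=\mu_{2^n}$ with $n\ge2$. By Lemma 1 every fibration is elliptic, so $S$ is not of type $\tilde E_8$. Extend an arbitrary half-fibre $F_1$ to a pair. By (2), $Dx\neq0$.

Differentiating (3) gives $Dx=\dot\nu x+\dot M(s,t)$, hence $D^2x=\dot\nu Dx$. Since $D^2$ is a non-zero multiple of $D$, we get $\dot\nu\ne0$. So $\nu$ is faithful and $\nu^2\ne1$. By (4), $G$ acts non-trivially on both bases.

Consequently, for each $f_i$, the twelve zeros of $D$ lie on $F_i$ and at most one other fibre. If $F_1$ is irreducible, it meets $F_2$ in one point and any other fibre of $f_2$ in at most two. It then contains at most three zeros, so $f_1$ has a fibre $\mathrm I_r$ with $r\ge9$. If $F_1$ is reducible, Lemma 2 gives a fibre $\mathrm I_r$ with $r\ge8$.

Thus every fibration is extremal and has only one singular simple fibre. By (F4) and Lemma 2, $S$ is of type VII. But type VII has a fibration with two fibres $\mathrm I_5$, a contradiction. ∎

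**Proposition 6.** *If $D^2=0$ and $S$ is not of type $\tilde E_7$ or $\tilde E_8$, then $G=\alpha_2$.*

*Proof.* Suppose $G$ has order at least 4. We claim that $Dx=0$ for every pair.

Let $g$ be the universal point of the second Frobenius kernel. It is defined over $\Lambda=k[\epsilon]/(\epsilon^4)$, and we may assume $g^*\equiv1+\epsilon D \pmod{\epsilon^2}$. In (3) we have $\nu=1$, and (4) gives $m_1,m_2,m_3\in\epsilon^2\Lambda$. Hence $Dx$ is constant.

Suppose this constant is non-zero. Rescale $\omega$ and $\epsilon$ so that $Dx=1$. Then $p,q\in\epsilon^2\Lambda$ and $p+q=\epsilon^2$. By symmetry we may assume
$$p\equiv p_0\epsilon^2\pmod{\epsilon^3},\qquad p_0\in k^*.$$

*Step 1: an equation for $S$.* The space $L(3F_1+2F_2)$ has dimension 7. It meets $k(s,x)$ in $V=\langle1,s,t,st,x,sx\rangle$. Choose $w\in L(3F_1+2F_2)\setminus V$. The extension $k(S)/k(s,x)$ is separable, and its involution preserves $F_1$ and $F_2$. Taking trace and norm gives
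$$w^2+Aw=B,\qquad 0\ne A\in V,\quad B\in k(s,x)\cap L(6F_1+4F_2).\tag{5}$$
Substitute $t=s+x^2$ and use Lemma 3. We get
$$B=\sum_{i=0}^4b_i(s)x^i,\qquad \deg b_4\le3.$$

In fact $\deg b_4=3$. Let $o=F_1\cap F_2$. The Koszul resolution of its ideal and (F1) show that the sections of $\mathcal O(3F_1+2F_2)$ vanishing at $o$ form the space
$$L(2F_1+2F_2)+L(3F_1+F_2)=V.$$
So $B=w(w+A)$, as a section of $\mathcal O(6F_1+4F_2)$, does not vanish at $o$. All monomials allowed by Lemma 3 vanish there except $s^3t^2$. Hence this monomial occurs in $B$.

Equation (5) defines an integral curve of arithmetic genus one in $\mathbb P(1,1,2)$ over $k(s)$. Its normalization is the generic fibre of $f_1$, which has the same arithmetic genus, so the two coincide. The dualizing sheaf is generated by $dx/A$. It is also generated by $dx$, since $\omega=ds\wedge dx$. Hence $A\in k(s)\cap V=\langle1,s\rangle$.

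*Step 2: the action on the equation.* The $G$-stable space $L(4F_1+2F_2)$ has dimension 9. It meets $k(s,x)$ in a stable subspace of dimension 8. As $G$ has no non-trivial characters,
$$g^*w=w+N,\qquad N=n_0+n_1x+n_2x^2,\quad n_i\in\epsilon\Lambda[s].$$
Applying $g^*$ to (5) gives $g^*A=A$. Since $p\ne0$, $A$ is constant, and we scale $w$ so that $A=1$. Then
$$N^2+N=g^*B+B.\tag{6}$$

By (3), $g^*x=x+m+cx^2$, where $m\in\epsilon+\epsilon^2\Lambda[s]$ and $c=m_2+m_3s$. Write $c\equiv c_0\epsilon^2\pmod{\epsilon^3}$, where $c_0\in k[s]$ has degree at most 1. We have $(g^*x)^2=x^2+\epsilon^2$ and $g^*b_i=b_i+pb_i'$. The coefficients of $x^2,x^3,x^4$ in (6) give
$$n_2\equiv\epsilon b_3\pmod{\epsilon^2},\qquad pb_3'=0,\qquad n_2^2=pb_4'+cb_3.$$
Therefore $b_3'=0$ and
$$b_3^2+c_0b_3=p_0b_4'.$$
The right side has degree 2. Since $b_3$ is constant or has degree at least 2, the left side has degree at most 1 or at least 4. This contradiction proves the claim.

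*Step 3: conclusion.* By (2) and (F3), every fibration is quasi-elliptic, hence extremal. Types VII and $\tilde E_6+\tilde A_2$ have elliptic fibrations, so (F4) leaves only type $\tilde D_8$.

In that case $Q_8$ acts on $(s,t)$ by translations, for any pair. Its centre therefore fixes $s,t,x$. So $k(S)/k(s,x)$ is separable and $Dx\ne0$, contradicting the claim. ∎

## 6. Types $\tilde E_7$ and $\tilde E_8$

Let $S$ be supersingular or classical, of type $\tilde E_7$ or $\tilde E_8$. Let $F$ be the half-fibre of type $\mathrm{III}^*$ or $\mathrm{II}^*$, and let $C$ be the curve of cusps of $|2F|$.

### 6.1 Equations and charts

By [KS, Thms. 1.1, 1.2], this fibration is given, in the supersingular and classical cases respectively, by
$$y^2+t^4a_1y=tx^4+t^5a_0x^2+t^6a_2x+t^3,$$
$$y^2+t^2a_1y=tx^4+t^3a_0x^2+t^3a_2x+t^3(1+t)^4.$$
Here $a_i\in k[t]$ has degree at most $i$, and $F$ lies over $t=0$. The Jacobian is $Y^2=X^3+t(a_1^2+ta_0^2)X+ta_2^2$. The type of $F$ forces
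$$a_0=0,\qquad a_1=at,\qquad a_2=bt^2,\qquad (a,b)\ne(0,0).$$
Type $\tilde E_8$ is the case $a=0$. The fibre over $t=\infty$ is irreducible unless $b=0$, when it has two components.

Replace $(t,x,y)$ by $(1/s,x/s^2,y/s^5)$, respectively by $(1/s,x/s^2,y/s^4)$, and put $\ell=ay+bx$. We obtain the following systems. In each, the first equation defines $z$ and the third defines $w$.
$$x^2=z+s^3,\qquad y^2=sz^2+\ell,\qquad w=xz+sy;\tag{S}$$
$$x^2=s(z+s^2+1),\qquad y^2=s(z^2+\ell),\qquad w=xy/s+sz.\tag{C}$$
They imply $w^2=z^3+s^2\ell$ and $w^2=z^3+z^2+(z+s^2+1)\ell$ respectively. We use four charts.

**(i)** The affine surface with coordinates $s,x,y$, with $s\ne0$ in case (C). It is smooth.

**(ii)** A neighbourhood of $x=\infty$, over the same part of the base. It has local coordinates $X=1/x$ and $Y=y/x^2$, and $C=\{X=0\}$. The functions $s,x,y,z,w$ have pole orders $0,1,2,2,3$ along $C$. The union of (i) and (ii) is proper over its image in the base.

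**(iii)** A neighbourhood of the origin in the coordinates
$$\tau=1/s,\qquad e=x/s^2,\qquad u=z/s^2,\qquad v=w/s^3.$$
The equations are
$$\text{(S)}:\quad e^2=\tau+\tau^2u,\qquad \Phi:=v^2+u^3+a(\tau eu+\tau^2v)+b\tau^2e=0,$$
$$\text{(C)}:\quad e^2=\tau(1+u+\tau^2),\qquad \Phi:=v^2+u^3+\tau^2u^2+a\tau e(u+v)+b\tau e^3=0.$$
The first equation determines $\tau=e^2\cdot(\text{unit})$ as a function of $e,u$, with $\partial\tau/\partial e=0$. We have $y=s^3(eu+\tau v)$ in case (S), and $y=s^2(u+v)/e$ in case (C).

If $a=0$, the leading part of $\Phi$ for the weights $(6,10,15)$ of $(e,u,v)$ is $v^2+u^3+be^5$. If $a\ne0$, the leading part for the weights $(4,6,9)$ is $v^2+u^3+ae^3u$. So the origin is a rational double point of type $E_8$, respectively $E_7$ [Li, §24].

**(iv)** In case (C) only, a neighbourhood of the curve $\{s=x=0,\ z\ne1\}$, with equations
$$x^2=s(z+s^2+1),\qquad w^2=z^3+z^2+ax(w+sz)+bx(z+s^2+1).$$
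Here $y=x(w+sz)/(z+s^2+1)$. This chart is smooth, except for one $A_1$ point when $b=0$.

We check that the minimal resolutions of these charts are open subsets of $S$. Let $\omega_0$ be the residue 2-form of chart (i), and let
$$\omega_\infty=de\wedge dv/\Phi_u=du\wedge dv/\Phi_e$$
be that of chart (iii). In case (S) we have $ds=du$, which gives $\omega_0=\omega_\infty$. In case (C) we have $ds/s=\tau\,du/e^2$, which gives $\omega_0=\omega_\infty/e$. On chart (ii), $\omega_0$ generates the canonical sheaf, and on chart (iv), $\omega_0/x$ does.

So $\kappa=\omega_0^{\otimes2}$ in case (S), and $\kappa=\omega_0^{\otimes2}/s$ in case (C), generates the bicanonical sheaf of every resolved chart. Each resolved chart maps to the minimal surface $S$ by a birational morphism. A generator of $H^0(2K_S)$ has the form $r(s)\kappa$. It is regular on all the charts, so $r$ is constant. The morphisms are therefore étale, hence open immersions. Their images contain the generic point of every curve on $S$.

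### 6.2 Orders along $F$

Let $E_1$ be the strict transform of $\{e=0\}$ in chart (iii). In type $\tilde E_8$, number the components of $F$ so that $E_1,\dots,E_8$ is a chain and $E_9$ meets the branch curve $E_6$. In type $\tilde E_7$, let $E_1,\dots,E_7$ be a chain, with $E_8$ meeting the branch curve $E_4$. The orders of vanishing along $E_1,E_2,\dots$ are as follows.

| | type $\tilde E_8$ | type $\tilde E_7$ |
|---|---|---|
| $e$ | $1,2,3,4,5,6,4,2,3$ | $1,2,3,4,3,2,1,2$ |
| $u$ | $0,2,4,6,8,10,7,4,5$ | $0,2,4,6,5,4,(2\text{ or }3),3$ |
| $v$ | $0,3,6,9,12,15,10,5,8$ | $0,3,6,9,7,5,3,5$ |

The first row holds because $e$ is a local equation of $F$. The weights in (iii) define a divisorial valuation of discrepancy $6+10+15-30-1=0$, respectively $4+6+9-18-1=0$. So it is one of the $E_i$, and the order of $e$ shows that it is the branch curve.

For the remaining entries, let $E_j^*$ ($j\ge2$) be the exceptional $\mathbb Q$-divisors with $E_j^*\cdot E_i=-\delta_{ij}$ for $i\geq 2$. The exceptional part of the divisor of a regular function is an integral divisor and a sum of some $E_j^*$. The coefficients of $E_2^*,E_3^*,\dots$ on the branch curve are
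$$6,12,18,24,30,20,10,15,\qquad\text{respectively}\qquad4,8,12,9,6,3,6.$$
In type $\tilde E_8$, the orders 10 and 15 force $E_8^*$ and $E_9^*$. In type $\tilde E_7$, order 6 and integrality force $E_6^*$ or $2E_7^*$, while order 9 and integrality force $E_7^*+E_8^*$. This gives the table.

### 6.3 Upper bounds for $G$

The ten functions
$$1,\ s,\ z,\ x,\ y,\ w,\ s^2,\ sz,\ sx,\ s^3\tag{7}$$
lie in $L(6F+3C)$, which is $G$-stable and has dimension 10. Their pole orders along the branch curve are
$$0,12,14,18,20,21,24,26,30,36,\qquad\text{respectively}\qquad 0,8,10,12,14,15,16,18,20,24.$$
Hence (7) is a basis in which $G$ acts by triangular matrices. Denote pullback by the universal point of $G$ by a prime. Then $w'$ does not involve $s^2,sz,sx$. By the pole orders along $C$, $x'$ does not involve $z$. All off-diagonal matrix coefficients are nilpotent.

**Case (S).** By Lemma 1, $D^2=0$, so the diagonal coefficients are 1. Write $x'=x+\lambda s+\beta$. The equation $x^2=z+s^3$ gives
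$$s'=s+\lambda^2,\qquad z'=z+\lambda^4s+\delta,\qquad \delta=\beta^2+\lambda^6.$$
The vanishing of the coefficients of $sx,sz,s^2$ in $w'=x'z'+s'y'$ gives
$$y'=y+\lambda^4x+\lambda z+\lambda^5s+\gamma$$
for some $\gamma$. Invariance of $y^2=sz^2+\ell$ is now equivalent to
$$a\lambda^4=0,\qquad \lambda^8=a\lambda,\qquad \delta^2=a\lambda^5+b\lambda,\qquad \gamma^2+a\gamma=\lambda^2\delta^2+b\beta.$$

If $a\ne0$, the nilpotent solutions are
$$\lambda=0,\qquad\beta^4=0,\qquad\gamma=b\beta/a+b^2\beta^2/a^3.$$
Thus $G\subset\alpha_4$.

If $a=0$, scale $(s,x,y)$ with weights $(2,3,7)$ to get $b=1$. This is the surface (1). The equations become
$$\lambda=\beta^4,\qquad\beta^{32}=0,\qquad\gamma^2=\beta+\beta^{12}.$$
Thus $G\subset U_{64}$.

**Case (C).** The half-fibre $F'$ over $s=0$ is $G$-stable. The functions in $\langle1,s,z,x,y\rangle$ that vanish on it form the subspace $\langle s,x,y\rangle$. So
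$$s'=\sigma s,\qquad x'=\xi x+\beta s,\qquad y'=\rho y+\delta x+\gamma s.$$
The first equation of (C) gives
$$\xi^2=\sigma^3,\qquad z'=\sigma^2z+\sigma^{-1}\beta^2s+\sigma^2+1.$$
Apply the substitution to the second equation and divide by $s$. The coefficients of $z,1,z^2,y,x,s$ give, in turn,
$$\delta^2=0,\quad \sigma^4=1,\quad \rho^2=\sigma,\quad a(\rho+1)=0,\quad a\delta=b(\xi+1),\quad \gamma^2=\sigma(a\gamma+b\beta).$$
If $a\ne0$ then $\rho=1$, and if $a=0$ then $\xi=1$. In both cases $\sigma=1$.

The coefficients of $sz$ and $s^2$ in $w'$ now give $\xi\rho=1$ and $\xi\delta=\beta^2$. Therefore
$$s'=s,\qquad x'=x+\beta s,\qquad y'=y+\beta^2x+\gamma s,\qquad z'=z+\beta^2s,$$
where
$$\beta^4=0,\qquad a\beta^2=0,\qquad\gamma^2=a\gamma+b\beta.$$
Conversely, these substitutions preserve the equations of the surface.

If $a\ne0$, then $G\subset\alpha_2$. Equality holds because $G\ne1$.

If $a=0$, then $\beta=\gamma^2/b$ and $\gamma^8=0$. The composition law is $\gamma_1+\gamma_2+b^{-3}\gamma_1^4\gamma_2^2$. Rescaling $\gamma$ gives $G\subset U_8$.

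### 6.4 The bounds are attained

It remains to show that the rational actions of $\alpha_4$, $U_{64}$ and $U_8$ just found are regular on $S$. We use a form of the lifting property of log étale maps.

**Lemma 7.** *Let $\mathcal O$ be the local ring of a prime divisor $E\subset S$, and let $\Lambda=k[\epsilon]/(\epsilon^n)$. Let $\phi:k(S)\to k(S)\otimes\Lambda$ be a $k$-algebra homomorphism congruent to the identity modulo $\epsilon$. Call $h\in k(S)^*$ admissible if $\phi(h)/h\in\mathcal O\otimes\Lambda$.*

*Suppose that $h_1,h_2$ are admissible and that $d\log h_1\wedge d\log h_2$ has a pole along $E$. Then every $h\in k(S)^*$ is admissible. In particular $\phi(\mathcal O)\subset\mathcal O\otimes\Lambda$.*

*Proof.* The forms $d\log h_j$ are a basis of $\Omega^1(\log E)$ at the generic point of $E$. We use induction on $n$, the case $n=1$ being trivial.

Choose étale coordinates, one of which is a uniformizer $\pi$ of $\mathcal O$. By induction and formal étaleness, there is a homomorphism $\psi:\mathcal O\to\mathcal O\otimes\Lambda$ with $\psi\equiv\phi\pmod{\epsilon^{n-1}}$ and $\psi(\pi)\in\pi\mathcal O\otimes\Lambda$. Every $h$ is admissible for $\psi$.

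Now $\phi=\psi+\epsilon^{n-1}\partial$ for a derivation $\partial$ of $k(S)$, and $\partial h_j/h_j\in\mathcal O$. So $\partial$ is logarithmic along $E$. Hence $\partial h/h\in\mathcal O$ for all $h$. ∎

Let $\phi$ be the universal substitution of one of the three group schemes. It suffices to prove regularity at the generic point of each curve. Indeed, $S$ is normal, so $\phi$ then maps $\mathcal O_S$ to $\mathcal O_S\otimes\Lambda$, and it defines an automorphism of $S_\Lambda$.

Regularity is clear on chart (i). In case (C), the local ring of $F'$ is a localization of $k[s,x,y,z,w]$, and the action preserves this algebra. Along $C$, the functions $x,y$ are admissible, and
$$d\log x\wedge d\log y=d\log X\wedge d\log Y$$
has a pole. So Lemma 7 applies.

It remains to treat the $E_i$. Put $z_1=z$ if $a=0$, and $z_1=z+(b/a)s$ otherwise. The function $u_1=z_1/s^2$ has the same order as $u$ on the branch curve, so the second row of the table applies to it too. Our formulas give, with spans taken over $\Lambda$,
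$$\phi(s)-s\in\Lambda,\qquad \phi(x)-x,\ \phi(z_1)-z_1\in\langle1,s\rangle,\qquad \phi(w)-w\in\langle1,s,z,x,y\rangle.$$
When $a\ne0$, the difference $\phi(z_1)-z_1$ is constant.

Write $|h|$ for the order of vanishing of $h$ along $E_i$. The pole orders of $s,x,z,w$ are
$$2|e|,\qquad3|e|,\qquad4|e|-|u|,\qquad6|e|-|v|,$$
and that of $y$ is at most $5|e|-|u|$. The table gives
$$|v|\le3|e|,\qquad |v|\le|e|+|u|,\qquad |u_1|\le4|e|,$$
and also $|u_1|\le2|e|$ if $a=0$. Hence $s,x,z_1,w$ are admissible along every $E_i$. Admissible functions form a group, so $e,u_1,v$ are admissible too.

In all three cases $\Phi_u\equiv u^2+ae^3\pmod{e^5}$. On the curves preceding the branch curve, $(|e|,|u|,|v|)=(i,2i-2,3i-3)$, and $u^2$ is the term of least order in $\Phi_u$. On these curves the form
$$d\log e\wedge d\log v=\frac{\Phi_u}{ev}\,\omega_\infty$$
has order $2|u|-|e|-|v|=-1$.

On the other curves we use $d\log u_1\wedge d\log v$.

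- If $a=0$, then $\Phi_e=e^4\cdot(\text{unit})$. The form has order $4|e|-|u|-|v|=-1$ on $E_6,\dots,E_9$.
- If $a\ne0$, we are in case (S). Then $\Phi_e=a\tau u_1$ and $du_1=(1+b\tau^2/a)\,du$. The form has order $2|e|-|v|=-1$ on $E_4,\dots,E_8$.

Lemma 7 now applies to every $E_i$. This proves Theorem A for types $\tilde E_7$ and $\tilde E_8$.

## 7. Classical surfaces of type $\tilde E_6$

**Proposition 8.** *If $S$ is classical of type $\tilde E_6$, then $\mathbf{Aut}_{nt}(S)=\mu_2$.*

*Proof.* Let $F$ be the half-fibre of type $\mathrm{IV}^*$, and let $F'$ be the other half-fibre. By (F7), the divisorial part of the zero scheme of $D$ is $(2\Delta-F)+F'$. Here $2\Delta-F$ is the sum of the central curve and the three end curves of $F$.

On each of the other three components of $F$, the field $D$ is non-zero and has two distinct zeros. So $D^2\ne0$, and $G=\mu_{2^n}$. The zero scheme of $D$ is therefore smooth. It follows that $F'$ is smooth and that $W$ consists of four isolated zeros.

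These four points are fixed by $G$. None lies on $F\cup F'$, since a non-zero vector field on $\mathbb P^1$ has at most two zeros. Hence $G$ fixes at least three points of the base of $|2F|$, and acts trivially on it.

The central curve of $F$ contains three fixed points, so it is fixed pointwise. Being linearly reductive, $G$ acts on the normal direction by a faithful character $\chi$. A local parameter of the base is invariant and vanishes to order 6 along this curve. Thus $\chi^6=1$, and $G=\mu_2$.

The group $\operatorname{Aut}_{nt}(S)$ is a 2-group [KS, Cor. 1.5(iii)]. Suppose it contains an involution $g$. Then $g$ preserves $F$, $F'$ and a $(-2)$-curve $N$ with $N\cdot F=1$. It has two fixed points on the base and two on $N$, so it acts trivially on both. In particular it is not a translation.

By Lemma 4(1) and (F2), the fibration has a fibre $\mathrm I_3$ or $\mathrm{IV}$. This fibre is simple because $F'$ is smooth. Its component group is $\mathbb Z/3$, which contradicts Lemma 4(1). ∎

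Lemma 1, Propositions 5, 6 and 8, and §6 together prove Theorem A.

## 8. Proof of Theorem C

For ordinary surfaces $G=1$, and the list is that of [KS]. For classical surfaces, the list and the occurrence of each entry follow from [KS, Cor. 1.5(iii)], (F4), (F7), Theorem A and Proposition 8. Here we use that a 2-group acts trivially on $\alpha_2$, whose automorphism group is $k^*$.

Let $S$ be supersingular. Every surface in (F5) has $D^2=0$, by Lemmas 1 and 2. Theorems A and B therefore leave the following possibilities for $(G,\operatorname{Aut}_{nt}(S))$:
$$(\mu_2,1),\ (\alpha_2,1),\ (\alpha_4,1),\ (\alpha_2,\mathbb Z/3),\ (\alpha_2,\mathbb Z/5),\ (\alpha_2,Q_8),\ (\alpha_4,\mathbb Z/7),\ (U_{64},\mathbb Z/11).$$
The first occurs for type VII. The second occurs for a general quasi-elliptic supersingular surface, since these have at least three moduli [KS, Thm. 1.2]. The others occur by (F5).

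It remains to identify the actions of the groups of odd order. The action of $\mu_{11}$ is visible on (1). In the other cases, let $g\ne1$ be numerically trivial of odd order, and write $g^*\theta=\nu\theta$. By the construction of $\eta$, we have $g^*\eta=\nu^2\eta$. By [DM, Lemma 7.5], $g$ acts non-trivially on the base of every fibration. Lemma 1 then gives $\nu\ne1$.

Since $\operatorname{Pic}^0_S=\alpha_2$, the tangent vector $\theta$ does not lift to $k[\epsilon]/(\epsilon^3)$. The obstruction is $\theta\cup\theta$, which therefore spans $H^2(\mathcal O_S)$. By Serre duality $g^*\omega=\nu^{-2}\omega$, so $g^*D=\nu^4D\ne D$.

The action on the Lie algebra of $G$ is thus faithful. The automorphism groups of $\alpha_2$ and $\alpha_4$ are $k^*$ and $k\rtimes k^*$, so the action is conjugate to the scalar one. ∎
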